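\documentclass[a4paper,reqno]{amsart}

\usepackage{amsthm,amsmath,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{problem}{Problem}
\newtheorem{example}[theorem]{Example}

\newcommand{\End}{\mathrm{End}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\pTp}{\operatorname{Tp}^{+}}
\newcommand{\Th}{\operatorname{Th}}
\newcommand{\pTh}{\operatorname{Th}^{+}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
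\newcommand{\cW}{\mathcal{W}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\Ca}{2^{\NN}}
\newcommand{\bSig}{\boldsymbol{\Sigma}}
\newcommand{\bPi}{\boldsymbol{\Pi}}
\newcommand{\Fraisse}{Fra\"{\i}ss\'e}

\title[Weakly $\omega$-categorical theories]{The exact scope of a Ryll-Nardzewski-type theorem for homomorphism-equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A complete theory is weakly $\omega$-categorical if any two of its countable models map homomorphically into each other. C.~and M.~Pech proved this for the theories of weakly oligomorphic structures, and asked which other theories have the property.

We fix any countable relational signature and any positive existential theory $P$. Among the complete theories with positive existential part $P$, the weakly $\omega$-categorical ones form a set that is empty, or everything, or complete for one of the classes $\bSig^0_2$, $\bPi^0_3$, $\bPi^1_1$, $\bPi^1_2$, and we determine which case occurs. In the first four cases a theory is weakly $\omega$-categorical if and only if each of its maximal positive existential types is implied by a consistent formula. In the other two cases no Borel criterion exists. In particular, weak $\omega$-categoricity is $\bPi^1_2$-complete already for one binary relation.

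We also give a necessary and sufficient condition for a countable structure to be homomorphism-equivalent to a finite or $\omega$-categorical one.
\end{abstract}

\maketitle

\section{Introduction}

By the theorem of Engeler, Ryll-Nardzewski and Svenonius, a complete countable theory has a unique countable model exactly when all its types are isolated, and exactly when it has a countable model with an oligomorphic automorphism group. The work of Cameron and Ne\v{s}et\v{r}il \cite{CN} led to the search for a counterpart of this theorem with homomorphisms in place of isomorphisms.

A structure is \emph{weakly oligomorphic} if in each arity only finitely many of its relations are positive existentially definable. C.~and M.~Pech proved two theorems about countable structures $\bA$ of this kind. First, $\bA$ is homomorphism-equivalent to a finite or $\omega$-categorical structure \cite[Thm.~7.2]{PP}. Second, $\Th(\bA)$ is \emph{weakly $\omega$-categorical}, which means that all its countable models are homomorphism-equivalent \cite[Cor.~8.6]{PP}. They closed with the problem of describing all structures with a weakly $\omega$-categorical theory.

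The first theorem extends Bodirsky's theorem on model-complete cores \cite{Bod} to weakly oligomorphic structures (see \cite{PP2}). It was reproved in the language of monoids, under the same hypothesis, by Barto, Kompatscher, Ol\v{s}\'ak, Van Pham and Pinsker \cite{BKOPP}. Bodirsky, Hils and Martin \cite{BHM} showed that a positive existential theory belongs to a finite or $\omega$-categorical structure if and only if it has finitely many maximal types in each arity. Haykazyan \cite{Hay} proved a Ryll-Nardzewski theorem for positively closed models. These results do not decide weak $\omega$-categoricity, which concerns all models and depends on the full first order theory. For example, $(\mathbb{Q},<)$ and $(\mathbb{Z},<)$ satisfy the same positive existential sentences, but only the first has a weakly $\omega$-categorical theory. We know of no earlier solution of the problem.

Our aim is to find the exact scope of both theorems. Call a positive existential theory $P$ \emph{small} if it has countably many maximal types. Such a $P$ has a canonical countable core $\bU_P$. Our main result, Theorem~\ref{thm:main}, says first that $P$ is the positive existential part of a weakly $\omega$-categorical theory if and only if it is small and satisfies a definability condition, which is automatic when there are finitely many unary symbols. The set $\cW(P)$ of these theories is then governed by the incidence graph of $\bU_P$, through Schmidt's rank for rayless graphs.

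\begin{center}
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{l|l}
infinite components of the incidence graph & $\cW(P)$\\ \hline
none & all theories\\
finitely many, at least one, all of rank $1$ & $\bSig^0_2$-complete\\
infinitely many, all of rank $1$ & $\bPi^0_3$-complete\\
all rayless, some of rank at least $2$ & $\bPi^1_1$-complete\\
some containing a ray & $\bPi^1_2$-complete
\end{tabular}
\end{center}

In the first three rows the direct analogue of the Ryll-Nardzewski theorem holds, in both directions. In the last two rows it fails, and so does every other Borel criterion. In the last row the property is as complicated as its definition allows. Ordinary $\omega$-categoricity, by contrast, is a $\bPi^0_3$ property (cf.~\cite{LS}).

In Section~\ref{sec:cores} we characterize the countable structures that are homomorphism-equivalent to oligomorphic ones.

In Section~\ref{sec:universal} we construct $\bU_P$, and characterize weak $\omega$-categoricity syntactically for all theories with an atomic model.

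In Section~\ref{sec:rayless} we study the components of cores and structures without rays.

In Section~\ref{sec:families} we build complete theories from continuous families of structures, without enlarging the signature.

In Section~\ref{sec:main} we prove the main theorem and show that all its cases occur.

\section{Preliminaries}\label{sec:prelim}

We follow \cite{Hod} for model theory and \cite{Kec} for descriptive set theory. Structures are relational and non-empty, arities are positive, finite sets are countable, and $\NN=\{1,2,\dots\}$. Except in Section~\ref{sec:cores}, the signature $\Sigma$ is countable. We enumerate it and write $\Sigma_m$ for the set of its first $m$ symbols (all of them, if there are fewer). We write $\bA\to\bB$ if there is a homomorphism from $\bA$ to $\bB$. The positive existential theory of $\bA$ is $\pTh(\bA)$, and the positive existential type of a tuple is $\pTp_\bA(\bar a)$.

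A formula $\varphi(\bar x)$ \emph{supports} a set $p(\bar x)$ of formulae in a complete theory $T$ if $T$ contains $\exists\bar x\,\varphi$ and all sentences $\forall \bar x(\varphi\to\psi)$ with $\psi\in p$. By the omitting types theorem, $p$ is realized in all countable models of $T$ if and only if it is supported in $T$.

A \emph{fact} of $\bA$ is a pair $(R,\bar a)$ with $\bar a\in R^{\bA}$. The \emph{incidence graph} $I(\bA)$ has the elements and the facts of $\bA$ as vertices, each fact being adjacent to its entries. The \emph{components} of $\bA$ are the substructures given by the components of $I(\bA)$. A \emph{place} is a pair $(R,i)$, where $R$ has arity $k\ge2$ and $1\le i\le k$. An element \emph{occupies} $(R,i)$ if it is the $i$-th entry of an $R$-fact. It is \emph{solitary} if it occupies no place.

The \emph{sum over $F$} of structures that pairwise intersect in a finite set $F$ is obtained by uniting their carriers and their relations. The following is standard, and is proved by playing the Ehrenfeucht--\Fraisse{} game summand by summand.

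\begin{lemma}\label{lem:sum}
Fix a finite signature, constants for $F$, and $m\in\NN$. There are finitely many theories of quantifier rank $m$. The rank $m$ theory of a sum over $F$ is determined by the number of summands with each rank $m$ theory, counted up to $m$.\qed
\end{lemma}

The complete $\Sigma$-theories form a compact metrizable space. A set is \emph{$\Gamma$-complete} if it belongs to the class $\Gamma$ and every $\Gamma$-subset of $\Ca$ is its preimage under a continuous map. Let $Q\subseteq\Ca$ be the set of eventually zero sequences. Then $Q$ is $\bSig^0_2$-complete, $Q^\NN$ is $\bPi^0_3$-complete, and the set of ill-founded trees on $\NN$ is $\bSig^1_1$-complete \cite[\S\S23, 27]{Kec}.

Every $\bSig^1_1$ subset of $\Ca$ is the projection of a $G_\delta$ subset of $\Ca\times\Ca$, and every $\bSig^1_2$ subset is the projection of a $\bPi^1_1$ subset. Closing these under finite changes of the second coordinate gives:

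\begin{lemma}\label{lem:dense}
Let $X\subseteq\Ca$ be $\bPi^1_1$ (respectively, $\bPi^1_2$). There is a $\bSig^0_3$ (respectively, $\bPi^1_1$) set $G\subseteq\Ca\times\Ca$ whose section $G_x$ is empty for $x\in X$ and dense for $x\notin X$.\qed
\end{lemma}

We also use a theorem of Kechris \cite{Kec2}, in the form given by Pawlikowski.

\begin{theorem}[\cite{Paw}]\label{thm:KP}
Let $H\subseteq Z\subseteq\Ca$. If every analytic subset of $\Ca$ is the preimage of $H$ under a Borel map $\Ca\to Z$, then every analytic subset of $\Ca$ is the preimage of $H$ under a continuous map $\Ca\to Z$.\qed
\end{theorem}

\section{Cores beyond weak oligomorphy}\label{sec:cores}

\begin{definition}
A countable structure is a \emph{strong core} if each of its endomorphisms agrees on each finite set with an automorphism.
\end{definition}

These are called model-complete cores in \cite{BKOPP}. We avoid that name because our cores need not be oligomorphic, and then their theories need not be model-complete. Endomorphisms of strong cores are embeddings.

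For tuples over a structure $\bA$, write $\bar a\le\bar b$ if an endomorphism maps $\bar a$ to $\bar b$. In any quasiorder, $\bar a\sim\bar b$ means $\bar a\le\bar b\le\bar a$, and $\bar a$ is \emph{maximal} if $\bar a\le\bar b$ implies $\bar a\sim\bar b$.

\begin{theorem}\label{thm:core}
Let $\bA$ be a countable structure over any relational signature.
\begin{enumerate}[(a)]
\item $\bA$ is homomorphism-equivalent to a strong core if and only if every tuple lies below a maximal one. The strong core is unique up to isomorphism and embeds into $\bA$.
\item $\bA$ is homomorphism-equivalent to a countable structure with an oligomorphic automorphism group if and only if for every $n$ there is a finite set $F_n\subseteq A$ into which every $n$-tuple is mapped by some endomorphism. In this case the strong core exists and is oligomorphic.
\end{enumerate}
\end{theorem}

Weak oligomorphy says that each $(A^n,\le)$ has finitely many $\sim$-classes (cf.~\cite[Prop.~3.1]{PP}), whereas (b) asks only for a finite cofinal subset. The proof rests on a \Fraisse-type construction in the spirit of \cite{PP} and \cite{BKOPP}. We state it abstractly because it will be used twice.

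\begin{lemma}\label{lem:fraisse}
Let $\bN$ be a structure, and for each $n\ge0$ let $\le$ be a quasiorder on $N^n$, such that:
\begin{enumerate}[(i)]
\item if $\bar a\le\bar b$, then all atomic formulae true of $\bar a$ are true of $\bar b$, and $(a_{i_1},\dots,a_{i_k})\le(b_{i_1},\dots,b_{i_k})$ for all indices $i_1,\dots,i_k$;
\item if $\bar a\le \bar b$ and $a\in N$, then $\bar aa\le\bar bb$ for some $b\in N$;
\item every tuple lies below a maximal one, and there are countably many $\sim$-classes of maximal tuples.
\end{enumerate}
Then $\bN$ has a countable substructure $\bC$, all of whose tuples are maximal, such that for all $\bar a,a$ over $N$ and $\bar c$ over $C$,
\begin{equation}\label{eq:ext}
\bar a\le\bar c\quad\Longrightarrow\quad \bar aa\le\bar cc\ \text{ for some }c\in C.
\end{equation}
Equivalent tuples over $C$ lie in the same orbit of $\Aut(\bC)$.
\end{lemma}

\begin{proof}
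A tuple $\bar b$ formed from entries of a maximal tuple $\bar a$ is maximal. Indeed, if $\bar b\le\bar b'$, then $\bar b\bar a\le\bar b'\bar a'$ for some $\bar a'$. By maximality $\bar a'\le\bar a$, and by (i) $\bar b'\le\bar b$.

Let $\bar d$ be maximal, let $\bar c$ consist of entries of $\bar d$, and let $\bar a\le\bar c$ and $a\in N$. Choose $b$ with $\bar aa\le\bar cb$, and a maximal tuple $\bar d'b'\ge\bar db$. As $\bar d'\le\bar d$, there is a $c$ with $\bar d'b'\le\bar dc$. Then $\bar dc$ is maximal and $\bar aa\le\bar cb\le\bar cc$. So any instance of \eqref{eq:ext} can be met by adding one element to a maximal tuple.

The case $\bar d=\bar c$ shows that, for a given $\bar c$, it suffices to meet the instances in which $\bar aa$ is maximal, one from each $\sim$-class. These are countably many. Starting from the empty tuple, we can therefore meet all instances in $\omega$ steps. This gives $\bC$.

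By \eqref{eq:ext} and maximality, the pairs of equivalent tuples over $C$ form a back-and-forth system.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:core}]
(a) Let $f\colon\bA\to\bC$ and $g\colon\bC\to\bA$, where $\bC$ is a strong core. Given $\bar a$ and $e\in\End(\bA)$, choose $\alpha\in\Aut(\bC)$ that agrees with $feg$ on $f(\bar a)$. Then $g\alpha^{-1}f$ maps $egf(\bar a)$ to $gf(\bar a)$. So $gf(\bar a)$ is a maximal tuple above $\bar a$.

Conversely, apply Lemma~\ref{lem:fraisse} to $\bA$, and let $\bar c$ be a tuple over $C$. Repeated use of \eqref{eq:ext} gives a homomorphism $f\colon\bA\to\bC$ fixing $\bar c$. If $h\in\End(\bC)$, then $hf$ shows that $\bar c\le h(\bar c)$. Hence $\bar c\sim h(\bar c)$, and $\bC$ is a strong core.

For uniqueness, let $h\colon\bC\to\bC'$ and $g\colon\bC'\to\bC$ be homomorphisms between strong cores. If $\alpha\in\Aut(\bC)$ agrees with $gh$ on $\bar c$, then $\alpha^{-1}g$ maps $h(\bar c)$ back to $\bar c$. By symmetry, the finite restrictions of homomorphisms $\bC\to\bC'$ are exactly the inverses of the finite restrictions of homomorphisms $\bC'\to\bC$. So they form a back-and-forth system.

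(b) Let $f\colon\bA\to\bB$ and $g\colon\bB\to\bA$, with $\Aut(\bB)$ oligomorphic. Let $F_n$ consist of the $g$-images of the entries of a set of representatives of the $n$-orbits. The maps $g\alpha f$ with $\alpha\in\Aut(\bB)$ show that $F_n$ is as required. Conversely, if $(A^n,\le)$ has a finite cofinal subset, then every $n$-tuple lies below a maximal one, and the maximal ones fall into finitely many classes. So the structure $\bC$ above has finitely many $n$-orbits.
\end{proof}

\section{Universal cores of positive existential theories}\label{sec:universal}

From now on, $P$ is the positive existential theory of some $\Sigma$-structure. A \emph{$P$-type} is a set $p(\bar x)$ of positive existential formulae such that $\exists\bar x\bigwedge p_0$ belongs to $P$ for all finite $p_0\subseteq p$. We call $P$ \emph{small} if there are countably many maximal $P$-types in each arity.

\begin{definition}
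Let $\cT(P)$ be the compact space of complete theories with positive existential part $P$. Let $\cW(P)$ consist of its weakly $\omega$-categorical members, and $\cS(P)$ of those in which every maximal $P$-type is supported.
\end{definition}

The equation $\cW(P)=\cS(P)$ is the analogue of the Ryll-Nardzewski theorem that we shall examine. Part (a) of the next proposition is the usual construction of a countable saturated model, carried out in positive logic (cf.~\cite{BYP,BHM,Hay}).

\begin{proposition}\label{prop:U}
\begin{enumerate}[(a)]
\item If $P$ is small, there is, up to isomorphism, a unique strong core $\bU_P$ such that $\pTh(\bU_P)=P$ and $\bB\to\bU_P$ for all countable $\bB$ with $\pTh(\bB)\subseteq P$. The positive existential types of its tuples are exactly the maximal $P$-types.
\item A theory $T\in\cT(P)$ is weakly $\omega$-categorical if and only if $P$ is small and $\bU_P\to\bM$ for all countable $\bM\models T$.
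\item $\cW(P)\subseteq\cS(P)$, and if $\cS(P)\ne\emptyset$, then $P$ is small.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Take an $\omega$-saturated $\bN$ with $\pTh(\bN)=P$, and order its tuples by inclusion of their positive existential types. By saturation and smallness, Lemma~\ref{lem:fraisse} applies, and the maximal tuples are the realizations of maximal $P$-types. Let $\bU_P$ be the resulting substructure.

By \eqref{eq:ext}, every countable substructure of $\bN$ maps to $\bU_P$, and the map can be made to fix a given tuple $\bar u$ over $U_P$. Hence $\pTp_{\bU_P}(\bar u)=\pTp_\bN(\bar u)$, and $\bU_P$ realizes all maximal $P$-types. An endomorphism cannot change a maximal type, so $\bU_P$ is a strong core. A countable $\bB$ with $\pTh(\bB)\subseteq P$ maps to $\bN$ by saturation, and hence to $\bU_P$. Uniqueness follows from Theorem~\ref{thm:core}.

(c) A maximal $P$-type is realized in some countable model of $T\in\cT(P)$. If $T\in\cW(P)$, it is then realized in all of them, so it is supported. Distinct maximal types have distinct supports, and there are countably many formulae.

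(b) This follows from (a) and (c), since by compactness $\bU_P$ maps to some countable model of $T$.
\end{proof}

\begin{proposition}\label{prop:atomic}
Let $P$ be small, let $u_1,u_2,\dots$ list $U_P$, and let $T\in\cT(P)$. Suppose that there are formulae $\varphi_n(x_1,\dots,x_n)$ such that $\varphi_n$ supports $\pTp_{\bU_P}(u_1,\dots,u_n)$ in $T$, and $T\vdash\varphi_n\to\exists x_{n+1}\varphi_{n+1}$. Then $T$ is weakly $\omega$-categorical. If $T$ has an atomic model, the converse holds as well.
\end{proposition}

\begin{proof}
In any model choose $a_1,a_2,\dots$ successively so that $\varphi_n(a_1,\dots,a_n)$ holds. Then $u_n\mapsto a_n$ is a homomorphism. Conversely, let $h$ map $\bU_P$ to an atomic model, and let $\varphi_n$ isolate the complete type of $(h(u_1),\dots,h(u_n))$.
\end{proof}

This contains \cite[Cor.~8.6]{PP} for countable signatures. In the weakly oligomorphic case each of the types above is equivalent to one of its members $\varphi_n$, and it contains $\exists x_{n+1}\varphi_{n+1}$.

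\section{Components and rays}\label{sec:rayless}

A \emph{ray} is a one-way infinite path. Following Schmidt \cite{Sch}, finite graphs have \emph{rank} $0$. An infinite graph $G$ has rank $\alpha$ if $\alpha$ is least such that, for some finite set $K$ of vertices, all components of $G-K$ have rank less than $\alpha$. We use these known properties (see \cite[\S2]{BBDS}):
\begin{itemize}
\item A graph has a rank if and only if it is rayless.
\item Passing to a subgraph does not raise the rank, and deleting finitely many vertices does not change it.
\item In an infinite rayless graph there is a smallest set $K$ as above, the \emph{kernel}. Every injective endomorphism of the graph permutes the kernel.
\end{itemize}
The kernel of a subgraph of $I(\bA)$ contains no facts. Indeed, replacing each fact in $K$ by its finitely many neighbours gives another set of the same kind, which must contain the kernel.

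\begin{lemma}\label{lem:rigid}
Let $\bU$ be a strong core, let $\bV$ be a component of $\bU$, and let $h\colon\bV\to\bU$.
\begin{enumerate}[(a)]
\item $h$ is injective and $h(V)\subseteq V$.
\item Suppose that $I(\bU)$ is rayless. If $e\in\End(\bU)$ fixes a finite set $F\subseteq U$ pointwise, then it maps each component of $I(\bU)-F$ onto itself. In particular, $h$ is an automorphism of $\bV$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Extended by the identity, $h$ becomes an endomorphism of $\bU$, and this is injective.

(b) The map $e$ acts on $I(\bU)$ as an injective endomorphism. Let $W$ be a component of $I(\bU)-F$. If $W$ contains no element, it is a single fact on $F$, and is fixed. Otherwise, the map that equals $e$ on $W\cap U$ and the identity elsewhere is an endomorphism of $\bU$. It is injective, so $e(W)\subseteq W$.

We prove equality by induction on the rank of $W$. For finite $W$ it is clear. Otherwise $e$ permutes the kernel $K$ of $W$, and, as in \cite{BBDS}, we pass to a power $e^k$, $k\ge1$, that fixes $F\cup K$ pointwise. By induction $e^k$ maps each component of $W-K$ onto itself. Thus $e^k(W)=W$, and so $e(W)=W$. The last assertion is the case $F=\emptyset$.
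\end{proof}

\begin{lemma}\label{lem:finite}
Let $\bB$ have a finite signature and a rayless incidence graph. For every finite $F\subseteq B$ and $m\in\NN$, some finite substructure containing $F$ has the same rank $m$ theory as $\bB$, with constants for $F$.
\end{lemma}

\begin{proof}
We use induction on the rank of $I(\bB)$, and may assume that $\bB$ is infinite. Enlarge $F$ to contain the kernel. Then $\bB$ is the sum over $F$ of the substructures $\bB_W$ on $F\cup(W\cap B)$, where $W$ runs through the components of $I(\bB)-F$ that contain an element. The graph $I(\bB_W)$ has only finitely many vertices outside $W$, so its rank is smaller than that of $I(\bB)$. By Lemma~\ref{lem:sum}, we may keep at most $m$ summands with each rank $m$ theory, and then replace each of these by a finite substructure given by induction.
\end{proof}

Solitary elements need separate attention when there are infinitely many unary symbols. Let $P$ be small and let $u\in U_P$ be solitary. Let $q_u(x)$ be the set of formulae $R(x)$, with $R$ unary, that hold of $u$. Let $\theta_{u,m}(x)$ say that $x$ occupies no place of $\Sigma_m$ and lies in exactly the same unary relations of $\Sigma_m$ as $u$. This is a Boolean combination of positive existential formulae, and it gets stronger as $m$ grows. By Lemma~\ref{lem:rigid}(a), $u$ is the only realization of $q_u$ in $\bU_P$.

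\begin{lemma}\label{lem:solitary}
If $\cS(P)\ne\emptyset$, then $u$ is first order definable in $\bU_P$ without parameters. If $u$ is so definable, then some $\theta_{u,m}$ defines it.
\end{lemma}

\begin{proof}
We first show that if a $\Sigma_m$-formula $\varphi$ supports $q_u$ in some $T\in\cT(P)$, then so does $\theta_{u,m}$. Let $a$ satisfy $\varphi$ in a countable $\bM\models T$. A homomorphism $\bM\to\bU_P$ must send $a$ to $u$, so $a$ satisfies $\theta_{u,m}$. Any other element satisfying $\theta_{u,m}$ is exchanged with $a$ by an automorphism of the $\Sigma_m$-reduct of $\bM$, and therefore satisfies $\varphi$.

Taking $T=\Th(\bU_P)$ proves the second assertion. For the first, take $T\in\cS(P)$, let $\theta_{u,m}$ support $q_u$ in $T$, and let $v\in U_P$ satisfy $\theta_{u,m}$. A model of $T$ has an element whose positive existential type is the maximal type $\pTp_{\bU_P}(v)$. This element satisfies $\theta_{u,m}$, and hence $q_u$. So $v$ realizes $q_u$, and $v=u$.
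\end{proof}

\begin{definition}
We call $P$ \emph{admissible} if it is small and every solitary element of $\bU_P$ is first order definable in $\bU_P$ without parameters.
\end{definition}

If $\Sigma$ has finitely many unary symbols, then $\bigwedge q_u$ defines $u$, so admissible just means small.

\section{Theories of continuous families}\label{sec:families}

A \emph{labelled structure} is a countable $\Sigma$-structure with additional pairwise disjoint unary relations $L_1,L_2,\dots$, each having at most one element. The element of $L_n$ has the \emph{name} $n$. Homomorphisms and $\pTh$ ignore names. We write $\bB\equiv_m\bB'$ if the two structures agree on all sentences of quantifier rank at most $m$ over $\Sigma_m\cup\{L_1,\dots,L_m\}$, and likewise for plain $\Sigma$-structures.

A \emph{$P$-family} is a family $(\bB_y)_{y\in Y}$ of labelled structures, indexed by a non-empty compact metrizable space, such that $\pTh(\bB_y)=P$ for all $y$, and such that for every $m$ the $\equiv_m$-class of $\bB_y$ is a locally constant function of $y$.

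\begin{definition}
Let $P$ be small. A collection of labelled structures $\bB_y$ is \emph{secure} if there are homomorphisms $h_y\colon\bU_P\to\bB_y$ such that:
\begin{enumerate}[(S1)]
\item all values of $h_y$ have names;
\item every component of $\bU_P$ other than a solitary element contains a $v$ for which the name of $h_y(v)$ does not depend on $y$;
\item for every solitary $u$ with $q_u$ infinite there is an $m$ such that, in all $\bB_y$, every element satisfying $\theta_{u,m}$ realizes $q_u$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{prop:family}
Let $P$ be small. To every $P$-family $(\bB_y)_{y\in Y}$ one can assign a theory $T\in\cT(P)$ so that the following hold.
\begin{enumerate}[(a)]
\item If $(\bB_{x,y})$ is a $P$-family on $X\times Y$, then the theory $T_x$ assigned to $(\bB_{x,y})_{y\in Y}$ depends continuously on $x$.
\item If some component $\bV$ of $\bU_P$ satisfies $\bV\not\to\bB_y$ for a dense set of $y$, then $T\notin\cW(P)$.
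\item If the family is secure, then $T\in\cW(P)$.
\end{enumerate}
\end{proposition}

\begin{proof}
We first code names in the signature $\Sigma$, by the familiar device of counting leaves. To \emph{attach an $(R,i)$-pendant} to an element means to add an $R$-fact with that element in position $i$ and distinct new elements in the other positions.

Let $\bB$ be labelled. Let $\mu(b)$ be the name of $b$, or $\omega$ if $b$ has none. Equip $B\times\{0,1\}$ with the preimages of the $\Sigma$-relations of $\bB$. For each $(b,\varepsilon)$ and each place $(R,i)$ occupied by $b$, attach $\mu(b)$ many $(R,i)$-pendants to $(b,\varepsilon)$. Finally, add $\omega$ elements that lie in no fact. The resulting $\Sigma$-structure $\bB^\sharp$ is homomorphism-equivalent to $\bB$.

Let $\lambda^{R,i}_n(x)$ say that $x$ lies in at least two $R$-facts, and that $x$ is the $i$-th entry of exactly $n$ many $R$-facts whose entries in all other positions lie in only one $R$-fact. Because of the doubling, an element $(b,\varepsilon)$ that lies in an $R$-fact lies in at least two. Hence
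\begin{equation}\label{eq:names}
\lambda_n^{R,i}\text{ defines }\{(b,\varepsilon): b\text{ has the name $n$ and occupies }(R,i)\}\text{ in }\bB^\sharp .
\end{equation}

If $r$ bounds the arities in $\Sigma_m$, then $\bB\equiv_{m+r}\bC$ implies $\bB^\sharp\equiv_m\bC^\sharp$. To see this, the second player treats a move on $(b,\varepsilon)$, or on a $\Sigma_m$-pendant attached to it, as the move $b$ in the game on $\bB$ and $\bC$. The reply $c$ occupies the same places of $\Sigma_m$ as $b$, and $\mu(b)$ and $\mu(c)$ are equal or both exceed $m$. So she can answer on $(c,\varepsilon)$, or on a matching pendant attached to it. The remaining elements lie in no $\Sigma_m$-fact, and there are infinitely many of them on each side.

For a countable dense set $D\subseteq Y$, let $\bA_D$ be the disjoint union of $\omega$ copies of each $\bB_y^\sharp$, $y\in D$. By Lemma~\ref{lem:sum}, its $\equiv_m$-class depends only on the set of $\equiv_m$-classes of these $\bB_y^\sharp$. By local constancy, this is the set of classes of all $\bB^\sharp_y$, $y\in Y$. So $T:=\Th(\bA_D)$ does not depend on $D$. As $\bB_y\to\bA_D\to\bU_P$ for $y\in D$, we have $T\in\cT(P)$.

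\smallskip
(a) Since $Y$ is compact, the set of $\equiv_m$-classes of the structures $\bB_{x,y}^\sharp$, $y\in Y$, is a locally constant function of $x$.

\smallskip
(b) Choose $D$ inside the given dense set. As $\bV$ is connected, $\bV\not\to\bA_D$. Now apply Proposition~\ref{prop:U}(b).

\smallskip
(c) Let $\bM\models T$ and let $\bV$ be a component of $\bU_P$. We have to show that $\bV\to\bM$.

Suppose that $V=\{u\}$ with $u$ solitary. If $q_u$ is finite, then $\exists x\bigwedge q_u$ lies in $P$. Otherwise take $m$ as in (S3), so large that $\Sigma_m$ contains a symbol occurring in $q_u$. In $\bB^\sharp_y$ the formula $\theta_{u,m}$ then holds exactly of the pairs $(b,\varepsilon)$ such that it holds of $b$ in $\bB_y$. It does hold of $h_y(u)$, since the type of $u$ is maximal. So $\theta_{u,m}$ supports $q_u$ in $T$, and $\bV\to\bM$.

In the remaining case each $w\in V$ occupies some place $(R_w,i_w)$. Write $\lambda^w_n$ for $\lambda^{R_w,i_w}_n$. Take $v\in V$ as in (S2), and let $n(v)$ be the common name of the elements $h_y(v)$. By \eqref{eq:names}, some $a\in M$ satisfies $\lambda^v_{n(v)}$. Choose elements $a_j$ of $\bA_D$ that satisfy this formula and whose complete types converge to that of $a$. Say $a_j$ lies in a copy of $\bB^\sharp_{y_j}$. Passing to a subsequence, we may assume that $y_j\to y$. For $w\in V$ let $n(w)$ be the name of $h_y(w)$.

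Consider a finite set $E$ of facts of $\bV$ which, together with the set $V_E$ of their entries, spans a connected subgraph of $I(\bV)$ containing $v$. In variables $x_w$, $w\in V_E$, let $\psi_E$ be the conjunction of the atomic formulae given by $E$ and of the formulae $\lambda^w_{n(w)}(x_w)$.

In $\bB_y$ there are elements named $n(w)$, $w\in V_E$, that occupy the places $(R_w,i_w)$ and satisfy the facts in $E$. This is a first order statement, so it holds in $\bB_{y_j}$ for large $j$. By \eqref{eq:names} and the uniqueness of names, $\psi_E$ then has a solution in $\bA_D$ with $x_v=a_j$. By connectedness, every such solution lies in the copy of $\bB^\sharp_{y_j}$ that contains $a_j$, so there are at most $2^{|V_E|}$ of them. Both statements pass to the limit type. Thus $\psi_E$ has a finite, non-zero number of solutions in $\bM$ with $x_v=a$.

An increasing sequence of such sets $E$ exhausts $\bV$. By K\H{o}nig's lemma there is a coherent sequence of solutions, and this is a homomorphism $\bV\to\bM$.
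\end{proof}

\section{The classification of weak $\omega$-categoricity}\label{sec:main}

\begin{theorem}\label{thm:main}
Let $P$ be the positive existential theory of a structure over a countable relational signature. Then $\cW(P)\neq\emptyset$ if and only if $P$ is admissible. For admissible $P$, exactly one of the following holds.
\begin{enumerate}[(1)]
\item All components of $I(\bU_P)$ are finite, and $\cW(P)=\cT(P)$.
\item $I(\bU_P)$ has a finite, non-zero number of infinite components, all of rank $1$, and $\cW(P)$ is $\bSig^0_2$-complete.
\item $I(\bU_P)$ has infinitely many infinite components, all of rank $1$, and $\cW(P)$ is $\bPi^0_3$-complete.
\item $I(\bU_P)$ is rayless and has a component of rank at least $2$, and $\cW(P)$ is $\bPi^1_1$-complete.
\item $I(\bU_P)$ contains a ray, and $\cW(P)$ is $\bPi^1_2$-complete.
\end{enumerate}
The equation $\cW(P)=\cS(P)$ holds for inadmissible $P$ and in cases (1)--(3). It fails in cases (4) and (5).
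\end{theorem}

The lower bounds come from two constructions, which we carry out first. In both, $P$ is admissible and $\bU=\bU_P$.

\begin{lemma}\label{lem:raylessfamily}
Let $I(\bU)$ be rayless, let $F\subseteq U$ be finite, and let $W_i$, $i\in J\subseteq\NN$, be distinct infinite components of $I(\bU)-F$. There is a $P$-family $(\bB_y)$, indexed by $y\in(\Ca)^J$, with the following properties.
\begin{enumerate}[(a)]
\item If $y_i\notin Q$, and $\bV$ is the component of $\bU$ with $W_i\subseteq I(\bV)$, then $\bV\not\to\bB_y$.
\item Let $Z\subseteq Q^J$. If $|Z|=1$, or if all $W_i$ lie in one component of $I(\bU)$ that meets $F$, then $(\bB_y)_{y\in Z}$ is secure.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\bU'$ arise from $\bU$ by deleting the elements and facts of all $W_i$. (It is omitted below if nothing remains.) Let $\bW_i$ be the structure on $F\cup(W_i\cap U)$ whose facts are those in $W_i$, and take copies $\bW_{i,j}$, $j\in\NN$, of $\bW_i$ over $F$. Give pairwise distinct names to the elements of $\bU'$ and to the elements of the $\bW_{i,j}$ outside $F$.

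For $k\in\NN$, apply Lemma~\ref{lem:finite} to the reduct of $\bW_{i,j}$ to $\Sigma_k\cup\{L_1,\dots,L_k\}$, and interpret all other symbols as empty. This gives a labelled structure $\bW^k_{i,j}$, with finitely many elements and facts, such that $\bW^k_{i,j}\equiv_k\bW_{i,j}$ with constants for $F$. Put $\bW^\infty_{i,j}=\bW_{i,j}$ and
\[
k(y,i,j)=i+\min\{n\ge j: y_i(n)=1\},\qquad\text{where }\min\emptyset=\infty .
\]
Let $\bB_y$ be the sum over $F$ of $\bU'$ and all $\bW_{i,j}^{k(y,i,j)}$, and let $\pi\colon\bB_y\to\bU$ be the natural homomorphism.

Since $k(y,i,j)\ge j$, each positive existential formula that holds of $F$ in $\bW_i$ holds of $F$ in some summand. So every finite set of facts of $\bU$ can be mapped to $\bB_y$, and $\pTh(\bB_y)=P$. The $\equiv_m$-class of a summand depends only on $\min(k(y,i,j),m)$, and hence only on the finitely many bits $y_i(n)$ with $i+n<m$. By Lemma~\ref{lem:sum}, we have a $P$-family.

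\smallskip
(a) Suppose that $g\colon\bV\to\bB_y$. By Lemma~\ref{lem:rigid}(b), $\pi g$ is an automorphism of $\bV$, and we may assume that it is the identity. Then $g$ maps the infinite connected graph $W_i$ injectively into $I(\bB_y)-F$, and the image lies in one summand $\bW_{i,j}^{k(y,i,j)}$. But $y_i\notin Q$, so this summand has a finite incidence graph, a contradiction.

\smallskip
(b) For $y\in Z$ and each $i$, choose a $j$ with $k(y,i,j)=\infty$. This gives a homomorphism $h_y\colon\bU\to\bB_y$ that satisfies (S1) and is the identity on $U'$. Condition (S2) is trivial if $|Z|=1$. Otherwise it holds because every component of $\bU$ meets $U'$.

For (S3), let $u$ be solitary with $q_u$ infinite. By Lemma~\ref{lem:solitary}, some $\theta=\theta_{u,m}$ defines $u$ in $\bU$. Let $m'\ge m$ exceed the quantifier rank of $\theta$. Call an element of some $\bB_y$, $y\in Z$, \emph{bad} if it satisfies $\theta$ but not $q_u$.

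An element of $U'$ is fixed by $h_y$ and $\pi$. So it satisfies $\theta$ in $\bB_y$ only if it is $u$, and it is not bad. Any other element lies in a single summand $\bW^k_{i,j}$, together with all its facts. If $u\notin W_i$ and $k\ge m'$, then no element of this summand outside $F$ satisfies $\theta$, because this is so in $\bW_{i,j}$. Summands with $k<m'$ have $i+j\le k<m'$, so only finitely many of them occur, over all $y$. Finally, if $u\in W_i$, then $|Z|=1$, and all but finitely many of the summands with this $i$ are full copies of $\bW_i$, which contain no bad element.

Thus all bad elements lie outside $F$ in finitely many of the finite structures $\bW^k_{i,j}$. Each of them fails some formula of $q_u$, so none of them satisfies $\theta_{u,m''}$ for large $m''$.
\end{proof}

Fix a well-founded tree $S_0$ on $\NN$ that has nodes of every length. Let $\mathrm{Tr}$ be the space of trees on $\NN$ containing $S_0$. The map $S\mapsto S\cup S_0$ shows that its ill-founded members form a $\bSig^1_1$-complete set.

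\begin{lemma}\label{lem:rayfamily}
Let $\bV$ be a component of $\bU$ such that $I(\bV)$ contains a ray. There are labelled structures $\bB_S$, $S\in\mathrm{Tr}$, with $\pTh(\bB_S)=P$, such that:
\begin{enumerate}[(a)]
\item the complete theory $\Th(\bB_S)$, with names, is a Borel function of $S$;
\item if $S$ is well-founded, then $\bV\not\to\bB_S$;
\item the collection of all $\bB_S$ with $S$ ill-founded is secure.
\end{enumerate}
\end{lemma}

\begin{proof}
Enumerate $V$ without repetitions as $v_0,v_1,\dots$, and put $\pi(s)=v_{|s|}$ for $s\in S$. Let $R(s_1,\dots,s_k)$ hold if the nodes $s_1,\dots,s_k$ are pairwise comparable and $R(\pi(s_1),\dots,\pi(s_k))$ holds in $\bV$. To each $s$ attach one $(R,i)$-pendant for each place $(R,i)$ occupied by $\pi(s)$. Let $\bB_S$ be the disjoint union of this structure and the components of $\bU$ other than $\bV$. Name the nodes and the elements of $U\setminus V$ by an injection that does not depend on $S$.

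The map $\pi$ extends to a homomorphism $\bB_S\to\bU$ that is the identity on $U\setminus V$. Every finite substructure of $\bU$ maps to $\bB_S$, since $S$ has arbitrarily long nodes. Hence $\pTh(\bB_S)=P$.

\smallskip
(a) All $\bB_S$ are substructures of one countable structure, and the carrier depends continuously on $S$. The claim follows by induction on formulae.

\smallskip
(b) Let $g\colon\bV\to\bB_S$. By Lemma~\ref{lem:rigid}(a), $\pi g$ is injective with image in $V$. So $g$ carries a ray of $I(\bV)$ to a ray in the part of $I(\bB_S)$ built on $S$. A tail of this ray avoids the pendants. It gives an infinite sequence of distinct nodes in which consecutive nodes are comparable.

If a tail of this sequence lies above a node $t$, then a further tail lies strictly above $t$. By comparability, that tail lies above a single immediate successor of $t$. Starting at the root, we obtain an infinite branch of $S$.

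\smallskip
(c) Map $v_n$ to the node of length $n$ on an infinite branch, and fix $U\setminus V$. Then (S1) holds, and (S2) holds because $v_0$ always goes to the root. A node, or an element of $U\setminus V$, satisfies $\theta_{u,m}$ exactly when its image under $\pi$ does. The new elements of the pendants lie in no unary relation. So (S3) follows from Lemma~\ref{lem:solitary}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Existence.} If $P$ is not admissible, then $\cW(P)=\cS(P)=\emptyset$, by Proposition~\ref{prop:U}(c) and Lemma~\ref{lem:solitary}. Let $P$ be admissible and $\bU=\bU_P$. Naming all elements of $\bU$ gives a $P$-family with one member, which is secure by Lemma~\ref{lem:solitary}. So $\cW(P)\neq\emptyset$, by Proposition~\ref{prop:family}.

\smallskip
\emph{Upper bounds in cases (1)--(3).} Let $\bM\models T\in\cT(P)$, and let $\bV$ be a component of $\bU$. If $I(\bV)$ is finite, then $\bV\to\bM$ is expressed by a sentence of $P$. This settles case (1).

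If $I(\bV)$ has rank $1$, let $\bar c$ enumerate its kernel, and put $p_\bV=\pTp_\bU(\bar c)$. Each component that remains after deleting the kernel is finite, so it is described by a formula of $p_\bV$. Hence any realization of $p_\bV$ in $\bM$ extends to a homomorphism $\bV\to\bM$. Therefore
\[
\cW(P)\subseteq\cS(P)\subseteq\{T\in\cT(P):\text{all $p_\bV$ are supported in }T\}\subseteq\cW(P).
\]
The theories in which a given type is supported form a $\bSig^0_2$ set. So $\cW(P)$ is $\bSig^0_2$ in case (2) and $\bPi^0_3$ in case (3). For the same reason $\cS(P)$ is always Borel. Thus $\cW(P)\ne\cS(P)$ in cases (4) and (5) will follow from the lower bounds.

\smallskip
\emph{Upper bounds in cases (4) and (5).} By Proposition~\ref{prop:U}(b), $T\in\cW(P)$ if and only if $\bM\models T$ implies $\bU\to\bM$ for all countable $\bM$. The relation $\bM\models T$ is Borel and the condition $\bU\to\bM$ is analytic. So $\cW(P)$ is $\bPi^1_2$.

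Suppose that $I(\bU)$ is rayless. For a finite $F\subseteq U$ and a component $W$ of $I(\bU)-F$, there is an $L_{\omega_1\omega}$-formula $\chi_{F,W}$ saying that a given map on $F$ extends to the elements of $W$ so as to preserve the facts in $W$. For finite $W$ it is first order. If $W$ is infinite with kernel $K$, it is given by induction on the rank as $\exists\bar x_K\bigwedge_{W'}\chi_{F\cup K,W'}$, where $W'$ runs through the components of $W-K$. Taking $F=\emptyset$, we see that $\bU\to\bM$ is a Borel condition. So $\cW(P)$ is $\bPi^1_1$.

\smallskip
\emph{Lower bounds in cases (2) and (3).} Apply Lemma~\ref{lem:raylessfamily} with $F=\emptyset$, taking $J=\{1\}$ in case (2) and $J=\NN$ in case (3). Let $T_y$ be the theory assigned to the family whose only member is $\bB_y$. By Proposition~\ref{prop:family}, the map $y\mapsto T_y$ is continuous, and $T_y\in\cW(P)$ if and only if $y\in Q^J$.

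\smallskip
\emph{Lower bound in case (4).} Let $\bV$ be a component with $I(\bV)$ of rank $\alpha\ge2$, and let $F$ be the kernel of $I(\bV)$. It is non-empty, as $I(\bV)$ is connected. The graph $I(\bV)-F$ has infinitely many infinite components. Otherwise their ranks would be at most some $\beta$ with $1\le\beta<\alpha$, and adding their kernels to $F$ would show that $I(\bV)$ has rank at most $\beta$. Apply Lemma~\ref{lem:raylessfamily} to these components, with $J=\NN$.

Let $X\subseteq\Ca$ be $\bPi^1_1$, and take a $\bSig^0_3$ set $G$ as in Lemma~\ref{lem:dense}. There is a continuous map $f\colon\Ca\times\Ca\to(\Ca)^\NN$ such that $f(x,z)\in Q^\NN$ exactly when $(x,z)\notin G$. Let $T_x$ be the theory assigned to $(\bB_{f(x,z)})_{z\in\Ca}$. If $x\in X$, this family is secure. If $x\notin X$, then $\bV\not\to\bB_{f(x,z)}$ for all $z$ in the dense set $G_x$. By Proposition~\ref{prop:family}, $x\mapsto T_x$ is a continuous reduction of $X$ to $\cW(P)$.

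\smallskip
\emph{Lower bound in case (5).} Take the structures $\bB_S$ of Lemma~\ref{lem:rayfamily}. Regard
\[
Z=\{(S,\Th(\bB_S)):S\in\mathrm{Tr}\}
\]
as a subset of $\Ca$, and let $H\subseteq Z$ consist of the pairs with $S$ ill-founded. By Lemma~\ref{lem:rayfamily}(a), every analytic set is the preimage of $H$ under a Borel map into $Z$.

Let $X\subseteq\Ca$ be $\bPi^1_2$, and take a $\bPi^1_1$ set $G$ as in Lemma~\ref{lem:dense}. Theorem~\ref{thm:KP}, applied to the complement of $G$, gives trees $S(x,z)$ such that $\Th(\bB_{S(x,z)})$ depends continuously on $(x,z)$, and $S(x,z)$ is well-founded exactly when $(x,z)\in G$. In particular, $(\bB_{S(x,z)})$ is a $P$-family on $\Ca\times\Ca$.

Let $T_x$ be the theory assigned to $(\bB_{S(x,z)})_{z\in\Ca}$. If $x\in X$, all these trees are ill-founded, so the family is secure. If $x\notin X$, then $\bV\not\to\bB_{S(x,z)}$ for all $z$ in the dense set $G_x$. Again, $x\mapsto T_x$ is a continuous reduction of $X$ to $\cW(P)$.
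\end{proof}

For the positive existential theories considered in \cite{PP}, the hardest case is the rule.

\begin{corollary}
Let $\bA$ be a countable weakly oligomorphic structure that is not homomorphism-equivalent to a finite one. Then $\cW(\pTh(\bA))$ is $\bPi^1_2$-complete. In particular, the set of weakly $\omega$-categorical complete theories of one binary relation is $\bPi^1_2$-complete.
\end{corollary}

\begin{proof}
Put $P=\pTh(\bA)$. Since $\Th(\bA)\in\cW(P)$, the theory $P$ is admissible and $\bU=\bU_P$ is the strong core of $\bA$. So $\bU$ is infinite and, by Theorem~\ref{thm:core}, oligomorphic.

Suppose that $I(\bU)$ is rayless. For finite $F\subseteq U$, the pointwise stabilizer of $F$ has finitely many orbits on $U$. By Lemma~\ref{lem:rigid}(b), only finitely many components of $I(\bU)-F$ contain elements, so one of them, $W$, contains infinitely many. Choose such $F$ and $W$ with $W$ of least rank. Adding the kernel of $W$ to $F$ yields such a component of smaller rank, a contradiction. So we are in case (5).

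For the last assertion take $\bA=(\mathbb{Q},<)$, and note that the definition of weak $\omega$-categoricity is $\bPi^1_2$.
\end{proof}

Up to homomorphism-equivalence, on the other hand, the problem of \cite{PP} has a short answer.

\begin{corollary}
Let $\Sigma$ have finitely many unary symbols. A countable structure $\bA$ is homomorphism-equivalent to a countable structure with a weakly $\omega$-categorical theory if and only if $\bB\to\bA$ for every countable $\bB$ with $\pTh(\bB)\subseteq\pTh(\bA)$.
\end{corollary}

\begin{proof}
Put $P=\pTh(\bA)$. The condition is necessary by Proposition~\ref{prop:U}. If it holds, then $\bA$ realizes all maximal $P$-types. So $P$ is small, hence admissible, and $\bA$ is homomorphism-equivalent to $\bU_P$. So is each countable model of a theory in the non-empty set $\cW(P)$.
\end{proof}

To identify $\bU_P$ in examples, note the following consequence of compactness. If a strong core $\bU$ receives homomorphisms from all its countable elementary extensions, then $P=\pTh(\bU)$ is small and $\bU\cong\bU_P$.

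\begin{example}
Cases (1)--(5) all occur with finitely many binary relations.
\begin{itemize}
\item $\bU_1$ is the disjoint union of the directed $E$-cycles of prime length.
\item $\bU_2$ is $\bU_1$ together with a new point that has an $R$-arc to every old point.
\item $\bU_3$ has one component for each prime $p$. It consists of a directed $E'$-cycle of length $p$, a copy of $\bU_1$, and all $R$-arcs from the former to the latter.
\item $\bU_4$ is $\bU_3$ together with a new point that has an $R'$-arc to every old point.
\item $\bU_5$ is $(\mathbb{Q},<)$.
\end{itemize}
Directed cycles of distinct prime lengths do not map to each other, so every endomorphism of $\bU_1,\dots,\bU_4$ is an automorphism. In an elementary extension, the new elements lie on two-way infinite $E$-paths or $E'$-paths, and winding these around suitable cycles gives a retraction. Thus $\pTh(\bU_n)$ falls under case $(n)$ for $n\le4$, and for $n=5$ this is clear.

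In particular, $\Th(\bU_1)$ is weakly $\omega$-categorical. By Theorem~\ref{thm:core}, $\bU_1$ is not even homomorphism-equivalent to a countable weakly oligomorphic structure. So the converse of \cite[Cor.~8.6]{PP} fails, as was expected there.
\end{example}

\begin{example}
Smallness does not imply admissibility in general. Take unary symbols $R_n,R_n'$ for $n\in\NN$. Let $u_k$ lie in $R'_k$ and in all $R_n$ with $n\ne k$, and let $u_\infty$ lie in all $R_n$. These points form a strong core $\bU$. In an elementary extension, all new elements lie in the same relations as $u_\infty$. So $P=\pTh(\bU)$ is small and $\bU=\bU_P$. But $u_\infty$ is not definable, and hence $\cW(P)=\emptyset$.
\end{example}

\section*{Concluding remarks}

A condition on a complete theory that quantifies only over formulae and natural numbers is Borel. The condition of having countably many maximal types is $\bPi^1_1$. The existence of a countable model, or of a countable system of formulae, with a property of either kind is $\bSig^1_2$. A $\bPi^1_2$-complete set is not $\bSig^1_2$, so by Theorem~\ref{thm:main} no condition of these forms characterizes weak $\omega$-categoricity in general. In particular, the atomic model cannot be dropped from Proposition~\ref{prop:atomic}.

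A Ryll-Nardzewski-type theorem for homomorphism-equivalence must therefore restrict the class of theories. Theorem~\ref{thm:main} determines exactly for which positive existential parts this succeeds. Our constructions add pendants and form disjoint unions, so they leave open what happens in classes that are not closed under these operations.

\begin{problem}
Determine the complexity of weak $\omega$-categoricity for the complete theories of tournaments, and for those of lattices.
\end{problem}

\begin{thebibliography}{99}

\bibitem{BKOPP} L.~Barto, M.~Kompatscher, M.~Ol\v{s}\'ak, T.~Van Pham and M.~Pinsker, \emph{Equations in oligomorphic clones and the constraint satisfaction problem for $\omega$-categorical structures}, J. Math. Log. \textbf{19} (2019); arXiv:1612.07551.

\bibitem{BYP} I.~Ben Yaacov and B.~Poizat, \emph{Fondements de la logique positive}, J. Symb. Log. \textbf{72} (2007), 1141--1162.

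\bibitem{Bod} M.~Bodirsky, \emph{Cores of countably categorical structures}, Log. Methods Comput. Sci. \textbf{3} (2007); arXiv:cs/0612069.

\bibitem{BHM} M.~Bodirsky, M.~Hils and B.~Martin, \emph{On the scope of the universal-algebraic approach to constraint satisfaction}, Log. Methods Comput. Sci. \textbf{8} (2012); arXiv:0909.5097.

\bibitem{BBDS} A.~Bonato, H.~Bruhn, R.~Diestel and P.~Spr\"ussel, \emph{Twins of rayless graphs}, J. Combin. Theory Ser. B \textbf{101} (2011), 60--65; arXiv:0911.3803.

\bibitem{CN} P.~J.~Cameron and J.~Ne\v{s}et\v{r}il, \emph{Homomorphism-homogeneous relational structures}, Combin. Probab. Comput. \textbf{15} (2006), 91--103.

\bibitem{Hay} L.~Haykazyan, \emph{Spaces of types in positive model theory}, J. Symb. Log. \textbf{84} (2019); arXiv:1711.05754.

\bibitem{Hod} W.~Hodges, \emph{Model Theory}, Cambridge University Press, 1993.

\bibitem{Kec} A.~S.~Kechris, \emph{Classical Descriptive Set Theory}, Graduate Texts in Mathematics 156, Springer, 1995.

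\bibitem{Kec2} A.~S.~Kechris, \emph{On the concept of $\bPi^1_1$-completeness}, Proc. Amer. Math. Soc. \textbf{125} (1997), 1811--1814.

\bibitem{LS} S.~Lempp and T.~A.~Slaman, \emph{The complexity of the index sets of $\aleph_0$-categorical theories and of Ehrenfeucht theories}, in: Advances in Logic, Contemp. Math. 425, Amer. Math. Soc., 2007.

\bibitem{Paw} J.~Pawlikowski, \emph{On the concept of analytic hardness}, Proc. Amer. Math. Soc. \textbf{143} (2015), 1745--1747.

\bibitem{PP} C.~Pech and M.~Pech, \emph{Towards a Ryll-Nardzewski-type theorem for weakly oligomorphic structures}, Math. Log. Q. \textbf{62} (2016), 25--34. Numbering as in arXiv:1303.7429.

\bibitem{PP2} C.~Pech and M.~Pech, \emph{Universal homogeneous constraint structures and the hom-equivalence classes of weakly oligomorphic structures}, arXiv:1203.6086.

\bibitem{Sch} R.~Schmidt, \emph{Ein Ordnungsbegriff f\"ur Graphen ohne unendliche Wege mit einer Anwendung auf $n$-fach zusammenh\"angende Graphen}, Arch. Math. \textbf{40} (1983), 283--288.

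\end{thebibliography}

\end{document}
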